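\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\DeclareMathOperator{\Hel}{Hel}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Forcing Quasirandomness in a Tournament\\ with Partial Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oriented graph $H$ \emph{forces quasirandomness} if every sequence of tournaments in which $H$ has the same limiting density as in a random tournament is quasirandom. Very few tournaments $H$ have this property, even when the hosts are assumed to be nearly regular. We show that it is abundant among partial orders, viewed as transitive oriented graphs. Suppose that, in a large partial order on $k$ elements, one maximal element lies above all non-maximal elements and each non-maximal element lies below at least $k^{0.97}$ maximal ones. We prove that its density is minimized by the random tournament, and that it forces quasirandomness if and only if its underlying graph has a cycle. This is a tournament analogue, for orders of any height, of the theorem of Conlon, Fox and Sudakov on Sidorenko's Conjecture. It follows that almost every partial order forces quasirandomness after the addition of one element, and that every partial order does so after the addition of $o(k)$ elements. We also show that every partial order with $e\gg k\log k$ comparable pairs has density at least $2^{-(1+o(1))e}$ in every tournament limit.
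\end{abstract}

\section{Introduction}

In many large structures, one random-like statistic implies all of the others. This phenomenon is called quasirandomness, and its study goes back to R\"odl~\cite{Rodl86}, Thomason~\cite{Thomason87} and Chung, Graham and Wilson~\cite{CGW89}. In a graph of known edge density, the number of $4$-cycles is such a statistic. Sidorenko's Conjecture~\cite{Sidorenko93} predicted that the density of any bipartite graph is minimized by a random graph, and the Forcing Conjecture~\cite{SkokanThoma04,CFS10} predicted that the minimizer is unique whenever the bipartite graph has a cycle. A counterexample to both was given in 2026~\cite{OpenAI26}. A basic positive result is the theorem of Conlon, Fox and Sudakov~\cite{CFS10} that Sidorenko's inequality holds if one vertex is complete to the other side. Li and Szegedy~\cite{LiSzegedy} proved the Forcing Conjecture under the same hypothesis.

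This paper is about the corresponding questions for tournaments, where quasirandomness was introduced by Chung and Graham~\cite{ChungGraham91}. For an oriented graph $H$, write $E(H)$ for its arc set, $e(H)=|E(H)|$ and $v(H)=|V(H)|$. For a tournament $T$, let $t(H,T)$ be the probability that a uniformly random map $V(H)\to V(T)$ sends arcs to arcs. A sequence $(T_n)_{n\in\mathbb N}$ of tournaments with $v(T_n)\to\infty$ is \emph{quasirandom} if $t(H,T_n)\to 2^{-e(H)}$ for every $H$.

\begin{defn}
An oriented graph $H$ is \emph{Sidorenko} if $\liminf t(H,T_n)\geq 2^{-e(H)}$ whenever $v(T_n)\to\infty$. It \emph{forces quasirandomness} if every sequence with $v(T_n)\to\infty$ and $t(H,T_n)\to2^{-e(H)}$ is quasirandom.
\end{defn}

Forcing is rare when $H$ is itself a tournament. In search of more examples, Noel, Ranganathan and Simbaqueba~\cite{NRS25} restricted attention to \emph{nearly regular} sequences, in which all but $o(v(T_n))$ vertices have out-degree $(1/2+o(1))v(T_n)$. They determined which tournaments on at most five vertices force quasirandomness in regular tournaments, that is, within such sequences. They also asked for a natural property that explains forcing, and whether almost every tournament forces in this weaker sense. The last question has a negative answer, by the second part of the next theorem.

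\begin{thm}[See~\cite{Lovasz79,CR17,CPS19,BLSS21,Hancock23,KKKLV26}]\label{th:known}
Let $H$ be a tournament.
\begin{enumerate}[(i)]
\item $H$ forces quasirandomness if and only if it is transitive with $v(H)\geq4$, or is one particular tournament on five vertices.
\item If $v(H)\geq10$, then $H$ forces quasirandomness in regular tournaments if and only if it is transitive, or is a blow-up of the cyclic triangle with transitive parts.
\end{enumerate}
\end{thm}

So, in either setting, there are only polynomially many forcing tournaments of each order, and they are all built from linear orders. We show that the picture changes when linear orders are replaced by partial orders, with no regularity assumption on the host. An oriented graph is \emph{transitive} if $uw$ is an arc whenever $uv$ and $vw$ are. We regard it as a partial order, writing $u<v$ and saying that $v$ is \emph{above} $u$ when $uv$ is an arc. The maximal elements are the \emph{sinks} and the minimal elements are the \emph{sources}. Our main result is the following.

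\begin{thm}\label{th:main}
There exists $k_0$ such that the following holds. Let $H$ be a transitive oriented graph on $k\geq k_0$ vertices such that
\begin{enumerate}[(a)]
\item\label{hyp:a} some sink is above every non-sink, and
\item\label{hyp:b} every non-sink is below at least $k^{0.97}$ sinks.
\end{enumerate}
Then $H$ is Sidorenko. Moreover, $H$ forces quasirandomness if and only if its underlying graph contains a cycle.
\end{thm}

The same holds with all arcs reversed. For orders of height two, \ref{hyp:a} is exactly the hypothesis of Conlon, Fox and Sudakov. Theorem~\ref{th:main} allows any height, and it imposes no condition on the order among the non-sinks. For this reason it applies very widely. Let $H[m]$ be the oriented graph obtained from $H$ by replacing each vertex with $m$ pairwise non-adjacent copies.

\begin{cor}\label{cor:main}
\begin{enumerate}[(i)]
\item\label{cor:almost} All but an $o(1)$ proportion of the transitive oriented graphs on $\{1,\dots,k\}$ become Sidorenko and force quasirandomness after one new vertex is added above all non-sinks.
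\item\label{cor:every} For large $k$, every transitive oriented graph on $k$ vertices becomes Sidorenko and forces quasirandomness after $\lceil2k^{0.97}\rceil$ new sinks are added above all of its vertices.
\item\label{cor:blow} If $H$ is transitive, has an arc and has a greatest or a least element, then $H[m]$ is Sidorenko and forces quasirandomness for all large $m$.
\end{enumerate}
\end{cor}

Part~\ref{cor:almost} says that, for partial orders, the ``almost every'' question of~\cite{NRS25} has a positive answer up to a single vertex. Our second theorem is an approximate Sidorenko inequality which needs neither \ref{hyp:a} nor \ref{hyp:b}. It is stated for tournamentons, the limit objects recalled in Section~\ref{sec:prelim}. Logarithms are natural.

\begin{thm}\label{th:approx}
Let $H$ be a transitive oriented graph with $k$ vertices and $e\geq k\log(2k)$ arcs. Then every tournamenton $W$ satisfies
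\[t(H,W)\geq 2^{-e}\exp\left(-6\sqrt{ke\log(2k)}\right).\]
\end{thm}

Thus $t(H,W)\geq2^{-(1+o(1))e}$ as soon as the average degree grows faster than $\log k$. Combining Theorem~\ref{th:main} with a result of Kr\'al', Krnc, Ku\v{c}er\'ak, Lidick\'y and Volec~\cite{KKKLV26} also gives many new cyclic examples in the regular setting; see Corollary~\ref{cor:regular}.

Sidorenko oriented graphs have been studied by Zhao and Zhou~\cite{ZhaoZhou20} and by Fox, Himwich, Mani and Zhou~\cite{FHMZ24}. The latter paper gives several constructions, and shows in particular that most ways of deleting one arc from a transitive tournament produce a Sidorenko oriented graph. Oriented cycles and trees are treated in~\cite{GIKK23,HMNTW25,CCN26}. To our knowledge, no earlier result covers partial orders of arbitrary shape. Our results leave open the tournaments on six to nine vertices in the classification problem of~\cite{NRS25}, and they do not decide whether the extra vertex in Corollary~\ref{cor:main}~\ref{cor:almost} is needed.

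The starting point of the proofs is the entropy argument of Li and Szegedy~\cite{LiSzegedy} for the bipartite case. One samples the dominating sink $y$, samples its neighbours, and then samples every other sink from the conditional law of $y$ given the neighbours of that sink. In an order of greater height, a vertex must play both roles: it has to be a fresh copy of $y$ and also an in-neighbour of $y$. This is harmless only if all of the conditional tournaments that arise are regular, which is far from true in general. We repair the irregularity by sampling each vertex from an equilibrium of the conditional tournament. The cost of doing so is refunded by the vertices above it. The equilibrium is a truncated variant of the quantal response equilibrium of McKelvey and Palfrey~\cite{MP95}, applied to the tournament game of~\cite{FisherRyan92,LLL93}. We use it through a negative moment bound. Related reweighting arguments and negative moment bounds for locally dense graphs appear in~\cite{BSW24,Li26}.

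Section~\ref{sec:prelim} sets up notation, and Section~\ref{sec:red} contains three simple reductions. The equilibria are studied in Section~\ref{sec:eq} and assembled into a random embedding in Section~\ref{sec:plant}. All of the results above are proved in Section~\ref{sec:pos}. Section~\ref{sec:concl} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

A \emph{tournamenton} is a measurable function $W:[0,1]^2\to[0,1]$ with $W(x,y)+W(y,x)=1$. It is \emph{regular} if $\int W(x,y)\,dy=1/2$ for almost all $x$. For an oriented graph $H$, put
\[t(H,W)=\int\prod_{uv\in E(H)}W(x_u,x_v)\,dx.\]
We use the standard correspondence between tournamentons and sequences of tournaments; see~\cite{Lovasz12,Hancock23,NRS25}. It shows that $H$ is Sidorenko if and only if $t(H,W)\geq2^{-e(H)}$ for all $W$. Likewise, $H$ forces quasirandomness if and only if $t(H,W)=2^{-e(H)}$ implies that $W=1/2$ almost everywhere. The versions for nearly regular sequences are obtained by restricting to regular $W$.

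It is convenient to rescale. For $A=2W$, we write
\[\hat t(H,A)=\int\prod_{uv\in E(H)}A(x_u,x_v)\,dx=2^{e(H)}t(H,W).\]
A \emph{finite host} is a finite set $\Omega$ with a function $A:\Omega^2\to(0,2)$ such that $A(x,y)+A(y,x)=2$. Integrals over $\Omega$ and its powers are averages. A \emph{density} is a non-negative function with integral $1$. Every density $\nu$ satisfies
\begin{equation}\label{eq:fair}
\iint\nu(x)A(x,y)\nu(y)\,dx\,dy=1,
\end{equation}
as one sees by exchanging $x$ and $y$.

We write $z_+=\max\{z,0\}$ and $z_-=\max\{-z,0\}$. For $a,b>0$ and $g\in\mathbb R$, we have
\begin{align}
a\log(a/b)&\geq a-b+(\sqrt a-\sqrt b)^2,\label{eq:hel}\\
ag&\leq a\log(a/b)-a+b\exp(g).\label{eq:young}
\end{align}
Both follow from $\log z\leq z-1$, applied to $z=\sqrt{b/a}$ and to $z=b\exp(g)/a$, respectively. We also use Pinsker's Inequality: probability measures $\nu$ and $\mu$ satisfy $\|\nu-\mu\|_1^2\leq2\int\nu\log(\nu/\mu)$.

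\section{Basic Reductions}\label{sec:red}

The first lemma lets us work with finite hosts, which we identify with step functions on $[0,1]^2$.

\begin{lem}\label{lem:finite}
For every tournamenton $W$, there are finite hosts $A_n$ converging to $2W$ in $L^1$. In particular, $\hat t(H,A_n)\to\hat t(H,2W)$ for every $H$.
\end{lem}

\begin{proof}
Average $2W$ over the cells of the $n\times n$ grid, multiply by $1-1/n$ and add $1/n$.
\end{proof}

Next is the codegree criterion of Chung and Graham~\cite{ChungGraham91}, in the form that we need.

\begin{lem}\label{lem:codeg}
Let $W$ be a regular tournamenton and $A=2W$. Each of the following implies that $W=1/2$ almost everywhere.
\begin{enumerate}[(i)]
\item\label{cod:1} $\int A(x,w)A(y,w)\,dw=1$ for almost all $(x,y)$.
\item\label{cod:2} $\int A(x,w)A(w,y)\,dw=1$ for almost all $(x,y)$ with $A(x,y)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
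Let $B$ be the integral operator with kernel $A-1$. By regularity, \ref{cod:1} says that $BB^*=0$, and so $B=0$. The integrals in \ref{cod:1} and \ref{cod:2} sum to $2$, again by regularity. Thus \ref{cod:2} gives the equation in \ref{cod:1} for almost all pairs with $A(x,y)>0$. That equation is symmetric in $x$ and $y$, and at least one of $A(x,y)$ and $A(y,x)$ is positive. So \ref{cod:2} implies \ref{cod:1}.
\end{proof}

The last reduction is a standard substitution argument. It is needed only for Corollary~\ref{cor:regular}.

\begin{lem}\label{lem:sub}
Let $I$ be an independent set of $H$ whose vertices all have the same in-neighbours and the same out-neighbours. Let $H'$ be obtained by placing a Sidorenko oriented graph $F$ on $I$. Then $\hat t(H',2W)\geq\hat t(H,2W)$ for every tournamenton $W$.
\end{lem}

\begin{proof}
Fix the variables outside $I$. In the integral for $H$, each variable of $I$ is weighted by the same function $f\geq0$. If $\int f>0$, then adding the arcs of $F$ multiplies the inner integral by $\hat t(F,2W')$, where $W'$ is $W$ viewed as a tournamenton for the probability measure proportional to $f$. This factor is at least $1$.
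\end{proof}

\section{Equilibria}\label{sec:eq}

Throughout this section, $A$ is a finite host and $\mu$ is a positive density.

\begin{defn}
Let $\beta\geq1$ and $0<\theta<1$. Given a density $\nu$, set
\[Z(y)=\int\nu(x)A(x,y)\,dx\qquad\text{and}\qquad R(y)=\max\{Z(y),\theta\}.\]
We call $\nu$ a \emph{$(\beta,\theta)$-equilibrium} for $\mu$ if there is a constant $\gamma$ such that
\begin{equation}\label{eq:eq}
\nu(y)R(y)^\beta=\exp(\gamma)\,\mu(y)\qquad\text{for all }y\in\Omega.
\end{equation}
In this case, we also define
\[q(x)=\nu(x)\int\frac{A(x,y)\mu(y)}{R(y)}\,dy\qquad\text{and}\qquad\kappa=1-\int q=\int\mu\left(1-\frac ZR\right).\]
\end{defn}

These quantities have the following meaning. Draw $y$ from $\mu$, and then draw an in-neighbour $x$ of $y$ with weight $\nu(x)A(x,y)/R(y)$. The weights have total $Z(y)/R(y)\leq1$, so the second step can fail. The failure probability is $\kappa$, and $q$ describes the distribution of $x$.

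\begin{lem}\label{lem:exist}
A $(\beta,\theta)$-equilibrium for $\mu$ exists. Every such equilibrium is positive and satisfies
\[0\leq\gamma\leq\beta\log2,\qquad\int\mu\log R\geq\frac\gamma\beta,\qquad\kappa\leq\theta^\beta\exp(-\gamma)\int_{\{Z<\theta\}}\nu.\]
\end{lem}

\begin{proof}
The map $\nu\mapsto\mu R^{-\beta}/\int\mu R^{-\beta}$ is a continuous self-map of the simplex of densities, so it has a fixed point by Brouwer's Theorem. Fixed points are equilibria, and positivity follows from \eqref{eq:eq}.

By \eqref{eq:fair}, we have $\int\nu Z=1$. Integrating \eqref{eq:eq} gives $\exp(\gamma)=\int\nu R^\beta$, which lies between $1$ and $2^\beta$ by Jensen's Inequality. Next, $\beta\log R=\gamma+\log(\mu/\nu)$ and $\int\mu\log(\mu/\nu)\geq0$. Finally, $\kappa\leq\int_{\{Z<\theta\}}\mu$, and $\mu=\theta^\beta\exp(-\gamma)\nu$ on that set.
\end{proof}

To prove an exact inequality, we need every loss to be bounded by a multiple of $\gamma$, however small $\gamma$ is. The next lemma provides this.

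\begin{lem}\label{lem:est}
If $\beta\geq10$, then every $(\beta,1/2)$-equilibrium for $\mu$ satisfies
\begin{enumerate}[(i)]
\item\label{est:1} $\kappa\leq2^{-\beta}\gamma$,
\item\label{est:2} $\int q\log(q/\mu)\leq31\gamma$,
\item\label{est:3} $\|\nu-\mu\|_1\leq\sqrt{6\gamma}$ and $\int\mu(y)\left|\int\mu(x)A(x,y)\,dx-1\right|dy\leq6\sqrt\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Set
\[c=\exp(\gamma),\qquad\sigma^2=\int\nu(Z-1)^2,\qquad m=\int\nu(Z-1)_+=\int\nu(Z-1)_-,\qquad a=\beta m.\]
Since $|Z-1|\leq1$, we have $m\leq1/2$. As $R=\max\{Z,1/2\}$, the following hold pointwise:
\begin{equation}\label{eq:logs}
-\log R\leq(1-Z)+(1-Z)^2,\qquad(\log R)_+\leq(Z-1)_+,\qquad(\log R)_-\leq2(Z-1)_-.
\end{equation}

We first bound $\sigma$ and $a$ in terms of $c$. For $z\geq0$, let
\[\psi(z)=z^\beta-1-\beta(z-1)=\beta(\beta-1)(z-1)^2\int_0^1(1-\tau)\bigl(1+\tau(z-1)\bigr)^{\beta-2}d\tau.\]
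Then $\psi$ is convex, $\psi(z)\geq(\beta-1)(z-1)^2$ for all $z\geq0$, and $\psi(z)\geq\binom\beta2(z-1)^2$ for $z\geq1$. We have $c-1\geq\int\nu\,\psi(Z)$. Also, $\psi(Z)\geq\psi(1+(Z-1)_+)$, so $c-1\geq\psi(1+m)$ by Jensen's Inequality. Using $\log(1+m)\geq0.8m$, we obtain
\begin{equation}\label{eq:cbounds}
c-1\geq(\beta-1)\sigma^2,\qquad c-1\geq0.45a^2,\qquad c\geq\exp(0.8a)-a.
\end{equation}
In particular, $\int_{\{Z<1/2\}}\nu\leq4\sigma^2\leq c-1$. Lemma~\ref{lem:exist} now gives $\kappa\leq2^{-\beta}(1-1/c)\leq2^{-\beta}\gamma$, which is \ref{est:1}.

Let $\mu'=\mu/R=\nu R^{\beta-1}/c$. By H\"older's Inequality, $\int\mu'\leq c^{-1/\beta}\leq1$. Therefore $q=\nu\rho$, where $\rho(x)=\int A(x,y)\mu'(y)\,dy$ lies in $(0,2]$. By \eqref{eq:eq},
\begin{equation}\label{eq:Delta}
\int q\log(q/\mu)=\int\nu\rho\,(\log\rho+\gamma-\beta\log R).
\end{equation}

Suppose that $\gamma\geq1$. Then \ref{est:3} is trivial, since its left sides are at most $2$ and $1$. If $a\geq2$, then $\exp(0.8a)-a\geq\exp(a/2)$. Hence \eqref{eq:cbounds} gives $a\leq2\gamma$, whatever the value of $a$. By \eqref{eq:logs}, the right side of \eqref{eq:Delta} is at most $\log2+\gamma+4a\leq10\gamma$.

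Now suppose that $\gamma\leq1$. Then $c-1\leq1.72\gamma$, and \eqref{eq:cbounds} gives
\[\beta\sigma^2\leq2\gamma,\qquad\sigma^2\leq\gamma/5,\qquad a\leq2\sqrt\gamma.\]
By \eqref{eq:logs}, we have $-\int\nu\log R\leq\sigma^2$. It follows that
\[\int\nu\log(\nu/\mu)\leq3\gamma\qquad\text{and}\qquad\int\nu\log(\nu/\mu')\leq3\gamma.\]
The first bound and Pinsker's Inequality give $\|\nu-\mu\|_1\leq\sqrt{6\gamma}$. Since $|A-1|\leq1$, replacing $\mu$ by $\nu$ in the inner integral of \ref{est:3} changes it by at most $\|\nu-\mu\|_1$, and the same then holds for the outer integral. The second quantity in \ref{est:3} is therefore at most $\sigma+2\sqrt{6\gamma}\leq6\sqrt\gamma$.

It remains to prove \ref{est:2}. Place the missing mass of $\mu'$ on a new point and apply Pinsker's Inequality. This yields
\[\int(\mu'-\nu)_+\leq\int(\nu-\mu')_+\leq\sqrt{3\gamma/2}.\]
Hence $\xi(x):=\int A(x,y)(\mu'(y)-\nu(y))\,dy$ satisfies $|\xi|\leq\sqrt{6\gamma}$. Because $\int A(x,y)\nu(y)\,dy=2-Z(x)$, we have $\rho-1=(1-Z)+\xi$. Using this, \eqref{eq:logs} and $\int\nu\rho\leq1$, we get
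\begin{align*}
\int\nu\rho\log\rho&\leq\int\nu(\rho-1)^2\leq\left(\sigma+\sqrt{6\gamma}\right)^2\leq8.4\gamma,\\
\gamma\int\nu\rho-\beta\int\nu\log R&\leq\gamma+\beta\sigma^2\leq3\gamma,\\
-\beta\int\nu(\rho-1)\log R&\leq2\beta\sigma^2+3a\sqrt{6\gamma}\leq18.7\gamma.
\end{align*}
The left sides sum to \eqref{eq:Delta}, and the right sides sum to less than $31\gamma$ when $\gamma>0$, and to $0$ when $\gamma=0$.
\end{proof}

\section{Planting a Sink}\label{sec:plant}

In this section, $H$ is a transitive oriented graph with a sink $z_0$ that is above every non-sink. Let $U$ be the set of non-sinks and $S$ the set of sinks. Fix a finite host $A$, a number $0<\theta<1$, and a number $\beta_v\geq1$ for each $v\in U$.

A set $D\subseteq U$ is a \emph{down-set} if $u<v\in D$ implies $u\in D$. By transitivity, $D(v)=\{u:u<v\}$ is a down-set for every vertex $v$, and so is $D[v]=D(v)\cup\{v\}$ for $v\in U$. We use a variable $x_v\in\Omega$ for each $v\in U$, and the variable $y\in\Omega$ for $z_0$.

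We make the following definitions recursively, starting from the sources. For a down-set $D$ and a vertex $v$, let
\begin{equation}\label{eq:mu}
N_D=\int\prod_{u\in D}\frac{A(x_u,y)}{R_u(y)}\,dy\qquad\text{and}\qquad\mu_v(y)=\frac1{N_{D(v)}}\prod_{u<v}\frac{A(x_u,y)}{R_u(y)}.
\end{equation}
For $v\in U$ and each value of $x_{D(v)}$, choose a $(\beta_v,\theta)$-equilibrium $\nu_v$ for $\mu_v$. Denote the associated quantities by $Z_v,R_v,\gamma_v,q_v$ and $\kappa_v$. All of them depend only on $x_{D(v)}$, and $N_D$ depends only on $x_D$. This is where transitivity is used.

For a down-set $D$, define
\[Q_D(x_D)=\prod_{u\in D}\nu_u(x_u),\qquad p_D(x_D,y)=\prod_{u\in D}\frac{\nu_u(x_u)A(x_u,y)}{R_u(y)},\qquad\av{h}_D=\iint p_D\,h\,dx_D\,dy.\]
Then $Q_D$ is a density on $\Omega^D$, and $\int p_D\,dy=Q_DN_D$. The function $p_D$ describes a process which picks $y$ uniformly and then picks the vertices of $D$ among its in-neighbours. Under $p_{D(v)}$, the conditional density of $y$ given $x_{D(v)}$ is $\mu_v$. So, for any function $h$ of $x_{D(v)}$ and one further point,
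\begin{equation}\label{eq:cond}
\av{h(y)}_{D(v)}=\av{\int\mu_vh}_{D(v)}\qquad\text{and}\qquad\av{h(x_v)}_{D[v]}=\av{\int q_vh}_{D(v)},
\end{equation}
where the second identity is for $v\in U$. Let $\varepsilon=1-\av{1}_U$ be the probability that the process fails.

\begin{lem}\label{lem:compare}
Let $D\subseteq D'$ be down-sets. The marginal of $p_{D'}$ on $(x_D,y)$ is at most $p_D$ pointwise, and $1-\varepsilon\leq\av{1}_D\leq1$. Consequently, if $h$ depends only on $(x_D,y)$, then the following hold.
\begin{enumerate}[(i)]
\item\label{cmp:1} If $h\geq0$, then $\av{h}_{D'}\leq\av{h}_D$.
\item\label{cmp:2} If $h\leq L$ for a constant $L\geq0$, then $\av{h}_{D'}\geq\av{h}_D-L\varepsilon$.
\end{enumerate}
Moreover, $\varepsilon\leq\sum_{v\in U}\av{\kappa_v}_{D(v)}$.
\end{lem}

\begin{proof}
If $D\neq D'$, choose $v$ maximal in $D'\setminus D$. Then $v$ is maximal in $D'$, so $x_v$ occurs in only one factor of $p_{D'}$. Integrating it out gives $p_{D'\setminus\{v\}}Z_v(y)/R_v(y)\leq p_{D'\setminus\{v\}}$. The first assertion follows by induction. The bounds on $\av{1}_D$ come from comparing $D$ with $\emptyset$ and with $U$. The difference between $p_D$ and the marginal of $p_{D'}$ is thus non-negative with integral at most $\varepsilon$, which gives \ref{cmp:1} and \ref{cmp:2}.

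For the last assertion, add the vertices of $U$ one at a time along a linear extension. When $v$ is added to the current down-set $D$, the mass lost is $\av{1-Z_v(y)/R_v(y)}_D$. By \ref{cmp:1} and \eqref{eq:cond}, this is at most $\av{\kappa_v}_{D(v)}$.
\end{proof}

Let $\bar p_D$ be the marginal of $p_U$ on $x_D$, and put $\Hel(D)=\int\bigl(\sqrt{\bar p_D}-\sqrt{Q_D}\bigr)^2$.

\begin{lem}\label{lem:N}
Every down-set $D$ satisfies $\av{\log N_D}_U\geq\Hel(D)-\varepsilon$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:compare}, $\bar p_D\leq Q_DN_D$. Hence $\av{\log N_D}_U\geq\int\bar p_D\log(\bar p_D/Q_D)$. Now apply \eqref{eq:hel}, noting that $\int(\bar p_D-Q_D)=-\varepsilon$.
\end{proof}

We can now express the density of $H$ in terms of the process. For an arc $uv$, define
\[Y_{uv}=\begin{cases}\log R_u(x_v)&\text{if }v\in U,\\ \log R_u(y)&\text{if }v=z_0,\\ \int\mu_v\log R_u&\text{if }v\in S\setminus\{z_0\}.\end{cases}\]

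\begin{lem}\label{lem:X}
We have $\hat t(H,A)\geq\av{\exp(X)}_U$, where
\[X=\sum_{v\neq z_0}\log N_{D(v)}+\sum_{v\in U}\log\frac{\mu_v(x_v)}{\nu_v(x_v)}+\sum_{uv\in E(H)}Y_{uv}.\]
\end{lem}

\begin{proof}
For a sink $z$, let $K_z=\int\prod_{u<z}A(x_u,w)\,dw$. Integrate out all sinks other than $z_0$ and divide by $p_U$. Since $z_0$ is above all of $U$, this gives
\[\hat t(H,A)=\av{\prod_{v\in U}\left(\frac{R_v(y)}{\nu_v(x_v)}\prod_{u<v}A(x_u,x_v)\right)\prod_{z\in S\setminus\{z_0\}}K_z}_U.\]
By \eqref{eq:mu},
\[\prod_{u<v}A(x_u,x_v)=N_{D(v)}\,\mu_v(x_v)\prod_{u<v}R_u(x_v)\qquad\text{and}\qquad K_z=N_{D(z)}\int\mu_z\prod_{u<z}R_u.\]
By Jensen's Inequality, the last integral is at least $\exp\left(\sum_{u<z}Y_{uz}\right)$. Substituting these expressions proves the lemma.
\end{proof}

\section{Positive Results}\label{sec:pos}

We begin with the approximate inequality, for which crude bounds on $X$ suffice.

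\begin{proof}[Proof of Theorem~\ref{th:approx}]
By Lemma~\ref{lem:finite}, it is enough to consider a finite host $A$. Let $H^+$ be obtained from $H$ by adding a vertex $z_0$ above all others. Since $A\leq2$, we have $\hat t(H^+,A)\leq2^k\hat t(H,A)$. Set
\[\Lambda=\sqrt{ke\log(2k)},\qquad\eta=\Lambda/e\leq1,\qquad\theta=\exp(-\eta),\qquad\beta=\log(2k)/\eta=\Lambda/k\geq1.\]
Apply Section~\ref{sec:plant} to $H^+$ with this $\theta$ and with all $\beta_v$ equal to $\beta$.

By Lemma~\ref{lem:exist}, $\kappa_v\leq\theta^\beta=1/(2k)$. So $\varepsilon\leq1/2$ by Lemma~\ref{lem:compare}. Pointwise, each $Y_{uv}$ is at least $-\eta$, and
\[\log(\mu_v/\nu_v)=\beta\log R_v-\gamma_v\geq-\beta(\eta+\log2).\]
By Lemma~\ref{lem:N}, $\av{\log N_{D(v)}}_U/(1-\varepsilon)\geq-1$. Lemma~\ref{lem:X} and Jensen's Inequality for the density $p_U/(1-\varepsilon)$ now give
\[\log\hat t(H,A)\geq-k\log2-\log2-k-k\beta(\eta+\log2)-\eta(e+k)\geq-6\Lambda,\]
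where we used $k\beta=\eta e=\Lambda\geq k\geq2$.
\end{proof}

For Theorem~\ref{th:main}, we must choose the exponents so that the refunds exceed the costs. For $v\in U$, let $r(v)$ be the number of vertices of $U$ above $v$.

\begin{lem}\label{lem:beta}
Let $s\geq1$, and define $\beta_v$ for $v\in U$ recursively by
\begin{equation}\label{eq:beta}
\frac{s+r(v)}{\beta_v}=32\left(1+\sum_{u<v}\frac1{\beta_u}\right).
\end{equation}
Then $\dfrac{s^{33}}{32(s+|U|)^{32}}\leq\beta_v\leq s+|U|$ for every $v\in U$.
\end{lem}

\begin{proof}
The upper bound is clear. Give a chain $C\subseteq U$ the weight $\prod_{w\in C}32/(s+r(w))$. By induction, $1/\beta_v$ is the total weight of the chains with greatest element $v$. For an upward closed set $J\subseteq U$, let $f(J)$ be the total weight of the chains in $J$, including the empty chain. Then $1+\sum_{u<v}1/\beta_u\leq f(U)$, so it suffices to prove that $f(U)\leq(1+|U|/s)^{32}$.

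Let $g(n)=\prod_{j=0}^{n-1}\left(1+32/(s+j)\right)$. By Bernoulli's Inequality, $g(n)\leq(1+n/s)^{32}$. Also, $g(j)/(s+j)$ is increasing in $j$. We show by induction on $|J|$ that $f(J)\leq g(|J|)$. List the elements of $J$ as $w_0,w_1,\dots$ from the top of a linear extension. Since $J$ is upward closed, $r(w_j)\leq j$. Grouping the non-empty chains by their least element, we get
\[f(J)\leq1+\sum_{j<|J|}\frac{32\,g(r(w_j))}{s+r(w_j)}\leq1+\sum_{j<|J|}\frac{32\,g(j)}{s+j}=g(|J|).\qedhere\]
\end{proof}

For the next proposition and the proof of Theorem~\ref{th:main}, let $H$ satisfy the hypotheses of that theorem. We may assume that $U\neq\emptyset$. Take $\theta=1/2$ and $s=\lceil k^{0.97}\rceil$, and let the $\beta_v$ be given by \eqref{eq:beta}. Since $s+|U|\leq k$, Lemma~\ref{lem:beta} gives
\[b:=k^{0.01}/32\leq\beta_v\leq k.\]
We choose $k_0$ large enough that $b\geq10$ and $3k^22^{-b}\leq1/2$ for all $k\geq k_0$. For a finite host $A$, set
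\[\Gamma_v=\av{\gamma_v}_{D(v)}\geq0\qquad\text{and}\qquad\Gamma=\sum_{v\in U}\Gamma_v.\]

\begin{prop}\label{prop:key}
For every finite host $A$, we have $\varepsilon\leq\Gamma$ and
\[\hat t(H,A)\geq1+\frac\Gamma2+\sum_{z\in S\setminus\{z_0\}}\Hel(D(z)).\]
\end{prop}

\begin{proof}
Let $\delta=2^{-b}\Gamma$. By Lemmas~\ref{lem:est}~\ref{est:1} and~\ref{lem:compare},
\begin{equation}\label{eq:eps}
\varepsilon\leq\sum_{v\in U}\av{\kappa_v}_{D(v)}\leq\delta.
\end{equation}
By Lemma~\ref{lem:X}, $\hat t(H,A)\geq\av{1+X}_U=1-\varepsilon+\av{X}_U$. The terms $\log N_{D(v)}$ of $X$ are handled by Lemma~\ref{lem:N}. We estimate the other terms in three steps, making repeated use of Lemma~\ref{lem:compare} and the bound $\log R_u\leq\log2$.

First, let $v\in U$. By \eqref{eq:hel} and Lemma~\ref{lem:est}~\ref{est:2},
\[\int q_v\log\frac{\mu_v}{\nu_v}=\int q_v\log\frac{q_v}{\nu_v}-\int q_v\log\frac{q_v}{\mu_v}\geq-\kappa_v-31\gamma_v.\]
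We have $\log(\mu_v/\nu_v)\leq\beta_v\log2\leq k$. So Lemma~\ref{lem:compare}~\ref{cmp:2} and \eqref{eq:cond} give
\begin{equation}\label{eq:one}
\av{\log\frac{\mu_v(x_v)}{\nu_v(x_v)}}_U\geq-31\Gamma_v-\av{\kappa_v}_{D(v)}-k\varepsilon.
\end{equation}

Second, let $uz$ be an arc with $z\in S$. By \eqref{eq:cond}, $\av{Y_{uz}}_{D(z)}=\av{\log R_u(y)}_{D(z)}$. Apply Lemma~\ref{lem:compare}~\ref{cmp:2} to pass from $U$ to $D(z)$, and again to pass from $D(z)$ to $D(u)$. Then \eqref{eq:cond} and Lemma~\ref{lem:exist} yield
\begin{equation}\label{eq:two}
\av{Y_{uz}}_U\geq\av{\int\mu_u\log R_u}_{D(u)}-2\varepsilon\geq\frac{\Gamma_u}{\beta_u}-2\varepsilon.
\end{equation}

Third, let $uv$ be an arc with $v\in U$. Put $g=\gamma_u-\beta_u\log R_u$. By \eqref{eq:eq}, $\mu_u\exp(g)=\nu_u$. This gives the negative moment bound
\[\av{\exp(g(y))}_{D(v)}\leq\av{\exp(g(y))}_{D(u)}=\av{1}_{D(u)}\leq1.\]
By \eqref{eq:young} and Lemma~\ref{lem:est}~\ref{est:2}, for every value of $x_{D(v)}$,
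\[\int q_vg\leq31\gamma_v-\int q_v+\int\mu_v\exp(g).\]
Averaging over $x_{D(v)}$ and using \eqref{eq:cond}, we obtain
\[\av{g(x_v)}_{D[v]}\leq31\Gamma_v-\av{1}_{D[v]}+1\leq31\Gamma_v+\varepsilon.\]
Since $\gamma_u\leq\beta_u\log2$, we also have $\av{\gamma_u}_{D[v]}\geq\Gamma_u-\varepsilon\beta_u\log2$. As $Y_{uv}=(\gamma_u-g(x_v))/\beta_u$, it follows that
\begin{equation}\label{eq:three}
\av{Y_{uv}}_U\geq\av{Y_{uv}}_{D[v]}-\varepsilon\log2\geq\frac{\Gamma_u-31\Gamma_v}{\beta_u}-2\varepsilon.
\end{equation}

We now add up Lemma~\ref{lem:N}, \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three}. By \eqref{eq:eps}, the error terms total at most $(2+k+2k^2)\delta\leq3k^2\delta\leq\Gamma/2$. By hypothesis~\ref{hyp:b}, each $v\in U$ has at least $s+r(v)$ out-neighbours, and each of them contributes $\Gamma_v/\beta_v$. Therefore
\[\hat t(H,A)\geq1-\frac\Gamma2+\sum_{z\in S\setminus\{z_0\}}\Hel(D(z))+\sum_{v\in U}\Gamma_v\left(\frac{s+r(v)}{\beta_v}-31\left(1+\sum_{u<v}\frac1{\beta_u}\right)\right).\]
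By \eqref{eq:beta}, the coefficient of each $\Gamma_v$ in the last sum is at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Proposition~\ref{prop:key} and Lemma~\ref{lem:finite} show that $H$ is Sidorenko. If the underlying graph of $H$ is a forest, then integrating out leaves shows that $t(H,W)=2^{-e(H)}$ for every regular $W$. So $H$ does not force quasirandomness in this case.

Now suppose that the underlying graph has a cycle and that $t(H,W)=2^{-e(H)}$. Let $A=2W$, take $A_n$ from Lemma~\ref{lem:finite}, and apply Section~\ref{sec:plant} to each $A_n$. In what follows, $H$ is fixed, $n\to\infty$, and functions converge in $L^1$. By Proposition~\ref{prop:key}, the quantities $\Gamma$, $\varepsilon$ and $\Hel(D(z))$ for $z\in S\setminus\{z_0\}$ all tend to zero.

Let $u\in U$ be a source. Then $\mu_u=1$ and $\gamma_u=\Gamma_u\to0$. By Lemma~\ref{lem:est}~\ref{est:3}, $\nu_u\to1$ and $W$ is regular. Hence $Z_u\to1$ and $1/R_u\to1$. It follows that, for any set $D$ of sources in $U$,
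\begin{equation}\label{eq:limit}
Q_D\to1\qquad\text{and}\qquad p_D\to\prod_{u\in D}A(x_u,y).
\end{equation}

Suppose first that some sink $z\neq z_0$ is above two sources $u$ and $u'$. Let $D=\{u,u'\}$. Since $\Hel(D(z))\to0$, we have $\bar p_{D(z)}-Q_{D(z)}\to0$. Taking marginals gives $\bar p_D-Q_D\to0$. By Lemma~\ref{lem:compare}, $\bar p_D$ is within $\varepsilon$ of $\int p_D\,dy$. So \eqref{eq:limit} implies that $\int A(x_u,y)A(x_{u'},y)\,dy=1$ almost everywhere. We are done by Lemma~\ref{lem:codeg}~\ref{cod:1}.

Suppose instead that no sink other than $z_0$ is above two sources. If $U$ consisted of sources, then every sink other than $z_0$ would have degree at most one, and the underlying graph would be a forest. So we can choose $v\in U$ which is not a source but has only sources below it. By \ref{hyp:b}, $v$ is below a sink other than $z_0$. Thus $D(v)=\{u\}$ for a single source $u$.

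Write $p_{\{u\}}(x_u,y)=\pi(x_u)\mu_v(y)$, where $\pi=\int p_{\{u\}}\,dy$. By \eqref{eq:limit} and regularity, $\pi\to1$. Hence $\mu_v(y)\to A(x_u,y)$ as a function of $(x_u,y)$. By Lemma~\ref{lem:est}~\ref{est:3} and the Cauchy--Schwarz Inequality,
\[\iint p_{\{u\}}(x_u,y)\left|\int\mu_v(w)A_n(w,y)\,dw-1\right|dx_u\,dy\leq6\sqrt{\Gamma_v}\to0.\]
Passing to the limit gives
\[\iint A(x,y)\left|\int A(x,w)A(w,y)\,dw-1\right|dx\,dy=0,\]
and Lemma~\ref{lem:codeg}~\ref{cod:2} completes the proof.
\end{proof}

To deduce Corollary~\ref{cor:main}, we need the structure of a typical partial order. Call a partition $(L_1,L_2,L_3)$ of a partial order on $k$ elements a \emph{layering} if $|L_1|,|L_3|\geq0.24k$, every relation goes from a part to a later part, and every element of $L_1$ is below every element of $L_3$.

\begin{thm}[Kleitman and Rothschild~\cite{KR75}; see also~\cite{BPS96}]\label{th:KR}
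All but an $o(1)$ proportion of the partial orders on $\{1,\dots,k\}$ have a layering.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Consider pairs consisting of a partial order on $\{1,\dots,k\}$ and a layering of it. Call such a pair \emph{good} if each element of $L_2$ is above some element of $L_1$ and below at least $k/10$ elements of $L_3$. Once the partition is fixed, the relations involving $L_2$ can be chosen freely. So, by the Chernoff bound, all but an $o(1)$ proportion of the pairs are good. In a good pair, $L_1$ is the set of sources and $L_3$ is the set of sinks, so the order determines the partition. The number of pairs which are not good is therefore $o(1)$ times the number of partial orders.

Together with Theorem~\ref{th:KR}, this shows that almost every partial order belongs to a good pair. Adding a vertex above $L_1\cup L_2$ to such an order gives a transitive oriented graph which satisfies \ref{hyp:a} and \ref{hyp:b}. Its underlying graph has a cycle between $L_1$ and $L_3$. This proves \ref{cor:almost}.

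In \ref{cor:every}, the new oriented graph is transitive, has at most $2k$ vertices, and contains a cycle in its underlying graph. Each non-sink is below at least $2k^{0.97}\geq(2k)^{0.97}$ sinks, so Theorem~\ref{th:main} applies.

In \ref{cor:blow}, we may assume that $H$ has a greatest element, by reversing all arcs if necessary. Its $m$ copies are the sinks of $H[m]$, and each is above every non-sink. For large $m$, we have $m\geq(m\,v(H))^{0.97}$, so Theorem~\ref{th:main} applies again.
\end{proof}

Finally, we return to regular tournaments. For oriented graphs $H_1,H_2,H_3$, let $C[H_1,H_2,H_3]$ be their disjoint union together with all arcs from $H_1$ to $H_2$, from $H_2$ to $H_3$ and from $H_3$ to $H_1$.

\begin{cor}\label{cor:regular}
If each of $H_1,H_2,H_3$ satisfies the hypotheses of Theorem~\ref{th:main}, then $C[H_1,H_2,H_3]$ forces quasirandomness in regular tournaments.
\end{cor}

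\begin{proof}
Let $C$ be the blow-up of the cyclic triangle with independent parts of sizes $v(H_1),v(H_2),v(H_3)$. In proving their main theorem, Kr\'al' et al.~\cite{KKKLV26} show the following for every such blow-up with at least four vertices: if $W$ is regular, then $t(C,W)\geq2^{-e(C)}$, with equality only when $W=1/2$ almost everywhere. By Theorem~\ref{th:main} and three applications of Lemma~\ref{lem:sub}, we have $\hat t(C[H_1,H_2,H_3],2W)\geq\hat t(C,2W)$, and the result follows.
\end{proof}

\section{Conclusion}\label{sec:concl}

Our results suggest that transitivity could play the role in tournaments that bipartiteness was expected to play in graphs. Hypothesis~\ref{hyp:b} of Theorem~\ref{th:main} is used to pay for the equilibria. We did not try to optimize the exponent $0.97$, and we know of no example showing that \ref{hyp:b} is needed for the Sidorenko property.

\begin{ques}
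Is every transitive oriented graph with a greatest element Sidorenko?
\end{ques}

Removing hypothesis~\ref{hyp:a} is likely to be harder. For orders of height two, it amounts to proving Sidorenko's inequality for a class of hosts of density $1/2$. A natural first target is the extra vertex in Corollary~\ref{cor:main}~\ref{cor:almost}.

\begin{ques}
Does almost every transitive oriented graph force quasirandomness?
\end{ques}

An oriented graph with a directed cycle has density zero in transitive tournaments. So the widest possible setting for Theorem~\ref{th:approx} is that of acyclic oriented graphs.

\begin{ques}
Does every acyclic oriented graph $H$ on $k$ vertices satisfy $t(H,W)\geq2^{-e(H)-o(k^2)}$, uniformly over all tournamentons $W$?
\end{ques}

\end{document}
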